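\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A renewal inequality for the nonhomogeneous frog model on $\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the frog model on $\mathbb{Z}$ in which the numbers of sleeping frogs at the positive integers are independent and stochastically increasing, and each frog has a leftward drift that decreases with its starting point. Rosenberg proved that this model is transient exactly when a certain series of products diverges. We give a short proof of his theorem in full generality. One direction is obtained by summing a single renewal inequality, which also bounds the probability that activation spreads to a given site. The other direction is a union bound. As a separate application, we show that Rosenberg's explicit conditions for the i.i.d.\ and Poisson cases hold without his concavity assumptions.
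\end{abstract}

\section{Introduction}

In the frog model, particles called frogs sleep on the vertices of a graph, and one frog is awake at the root. Frogs that are awake perform independent random walks and wake the frogs at every vertex they visit. The model is \emph{transient} if, with probability one, only finitely many frogs visit the root. On $\mathbb{Z}$, with walks that drift to the left and frogs that sleep to the right of the origin, transience depends on whether the frogs can keep waking one another against the drift.

Several special models were studied first. Nina Gantert and Philipp Schmidt \cite{GS} considered a constant drift with i.i.d.\ numbers of frogs, distributed as $\eta$, and showed that transience is equivalent to $\E[\log^+\eta]<\infty$. Daniela Bertacchi, F\'abio Machado and Fabio Zucca \cite{BMZ} placed one frog at each positive site, allowed its drift to depend on the site, and found sufficient conditions for each type of behavior. Josh Rosenberg \cite{R1} obtained a sharp condition for a constant drift and Poisson numbers of frogs with increasing means. In \cite{R2} he then proved the general criterion that is the subject of this paper.

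A second line of work concerns the firework process of Junior, Machado and Zuluaga \cite{JMZ}, in which each informed site of $\mathbb{N}$ informs all sites within a random distance to its right. Bertacchi and Zucca \cite{BZ} pointed out that this process describes frogs with leftward drift. They proved that convergence of a series of products implies survival, and that the converse holds when all sites have the same law \cite[Theorems 3.6 and 3.1]{BZ}. In that homogeneous case Gallo, Garcia, Junior and Rodr\'iguez \cite{GGJR} computed the survival probability using a time reversal and the renewal theorem. The homogeneous criterion is also a form of the Kesten--Kellerer criterion for random exchange processes (see \cite[Proposition A]{Z}). These results do not cover the implication from divergence to transience when the laws vary from site to site.

\bigskip
\noindent{\bf Statement of the theorem and discussion of the proof.}
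The \emph{nonhomogeneous frog model on $\mathbb{Z}$} starts with one active frog at $0$ and $X_j$ sleeping frogs at each $j\geq 1$. The $X_j$ are independent, take values in $\{0,1,2,\dots\}$, and satisfy $\Prob(X_j\geq1)>0$. Each $X_{j+1}$ stochastically dominates $X_j$. Once awake, a frog that started at $j\geq 0$ steps left with probability $p_j\in(\frac12,1)$ and right with probability $1-p_j$, independently of everything else. We assume $p_1\geq p_2\geq\cdots$, and we require no relation between $p_0$ and the other $p_j$. Let $f_j(s)=\E[s^{X_j}]$, and set
\[
r_j=\frac{1-p_j}{p_j}\in(0,1),\qquad u_n=\prod_{j=1}^{n-1}f_j\big(1-r_j^{\,n-j}\big)\quad(n\geq1),
\]
so that $u_1=1$.

\begin{theorem}[Rosenberg {\cite[Theorem 1.1]{R2}}]\label{thm:main}
The nonhomogeneous frog model on $\mathbb{Z}$ is transient if and only if $\sum_{n=2}^{\infty}u_n=\infty$.
\end{theorem}

The only earlier proof of the full theorem that we know of is the one in \cite{R2}. It wakes all the frogs at once and counts the sites that are not reached from the left. Its main step is to show that this count is almost surely infinite whenever its mean is infinite. That step uses a tail argument, a coupling of two conditioned frog models, and a sequence of stopping times that yields a geometric bound.

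Our proof needs neither this dichotomy nor any of its three ingredients. We split the event whose probability is $u_n$ according to the \emph{first} unreached site. This gives inequality \eqref{eq:renewal} below, which involves only finitely many sites, and summing it proves the harder half of the theorem. Such a splitting is the classical first-entrance decomposition for recurrent events \cite[Chapter XIII]{F}. The point here is that monotonicity turns the renewal equation into an inequality in the direction we need. From \cite{R2} we keep the reduction to unreached sites, the product formula, and the device of sending the initial frog to a distant site.

Section 2 contains the whole proof of Theorem \ref{thm:main}. Section 3, which is not needed for that proof, removes the concavity hypotheses from \cite[Theorems 3.1 and 3.2]{R2}.

\section{Transience and non-transience in the general case}

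\subsection{$A_{m,n}$ and $T$}

Give each frog in advance the path that it will follow if it wakes. For $0\leq m\leq n$ define
\[
A_{m,n}=\{\text{no path starting in }\{m,\dots,n-1\}\text{ contains }n\},\qquad
T=\inf\{n\geq 1: A_{0,n}\text{ occurs}\},
\]
where $A_{n,n}$ is the sure event and $\inf\emptyset=\infty$.

If $T<\infty$, then the paths that start to the left of $T$ stay to the left of $T$, so only finitely many frogs wake. If $T=\infty$, then by induction every positive site is visited, so all frogs wake. Almost surely there are infinitely many frogs, because the $X_j$ are independent and $\Prob(X_j\geq1)\geq\Prob(X_1\geq1)>0$. Almost surely every path contains $0$, because of the drift. Thus
\begin{equation}\label{eq:reduction}
\text{the model is transient}\iff\Prob(T=\infty)=0.
\end{equation}

By the gambler's ruin formula, a path from $j$ contains $j+k$ with probability $r_j^k$. So for $j,k\geq1$, the probability that no path from $j$ contains $j+k$ is
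\[
q_j(k)=\E\big[(1-r_j^k)^{X_j}\big]=f_j(1-r_j^k).
\]
This is nonincreasing in $j$, since $r_j$ is nondecreasing and $X_j$ is stochastically nondecreasing. Distinct sites are independent, so $\Prob(A_{1,n})=u_n$, and for $1\leq m\leq n$
\begin{equation}\label{eq:shift}
\Prob(A_{m,n})=\prod_{k=1}^{n-m}q_{n-k}(k)\leq\prod_{k=1}^{n-m}q_{n-m+1-k}(k)=u_{n-m+1}.
\end{equation}

\begin{prop}\label{prop:tail}
Let $S_N=u_1+\dots+u_N$. For every $N\geq1$,
\[
\Prob(T>N)\,S_N\leq\frac{r_0}{1-r_0}.
\]
\end{prop}

\begin{proof}
Suppose that $A_{1,n}$ occurs. Then either the path from $0$ contains $n$, or $T=m$ for some $1\leq m\leq n$. In the latter case $A_{m,n}$ also occurs, since $A_{1,n}\subseteq A_{m,n}$. The event $\{T=m\}$ is determined by the frogs starting at sites less than $m$, so it is independent of $A_{m,n}$. Hence \eqref{eq:shift} gives
\begin{equation}\label{eq:renewal}
u_n\leq r_0^n+\sum_{m=1}^{n}\Prob(T=m)\,u_{n-m+1}.
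\end{equation}
Summing over $1\leq n\leq N$, we get
\[
S_N\leq\frac{r_0}{1-r_0}+\sum_{m=1}^N\Prob(T=m)\,S_{N-m+1}\leq\frac{r_0}{1-r_0}+\Prob(T\leq N)\,S_N.\qedhere
\]
\end{proof}

\subsection{Deducing Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use \eqref{eq:reduction}. If $\sum u_n=\infty$, then letting $N\to\infty$ in Proposition \ref{prop:tail} gives $\Prob(T=\infty)=0$.

If $\sum u_n<\infty$, choose $L\geq1$ with $\sum_{n>L}u_n\leq\frac12$. With probability at least $\frac12$, none of the events $A_{1,n}$ with $n>L$ occurs. Independently, with probability $r_0^L$, the path from $0$ contains all of $1,\dots,L$. When both happen we have $T=\infty$, so $\Prob(T=\infty)\geq r_0^L/2>0$.
\end{proof}

\section{Two applications of Theorem \ref{thm:main}}

\subsection{A condition involving one site at a time}

The term $u_n$ depends on the parameters of every site below $n$. In \cite{R2}, concavity is used to compare it term by term with a product that depends on site $n$ alone. Since only convergence matters, we can instead compare that product with $u_{2n}$, and for this monotonicity is enough.

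\begin{prop}\label{prop:onesite}
Suppose that the $X_j$ in the nonhomogeneous frog model are either i.i.d.\ with finite mean or all Poisson, and let $w_n=\prod_{k=1}^{\infty}q_n(k)$. Then the model is transient if and only if $\sum_{n=1}^\infty w_n=\infty$.
\end{prop}

\begin{proof}
Put $v_n=\prod_{k=1}^{n}q_n(k)$. Recall that $u_N=\prod_{k=1}^{N-1}q_{N-k}(k)$ and that $q_j(k)$ is nonincreasing in $j$. This gives $u_{n+1}\geq v_n$. Keeping only the factors with $k\leq n$, it also gives $u_{2n}\leq v_n$ and $u_{2n+1}\leq v_n$. Hence
\begin{equation}\label{eq:uv}
\sum_{n=1}^\infty v_n\leq\sum_{n=2}^\infty u_n\leq2\sum_{n=1}^\infty v_n.
\end{equation}
Clearly $w_n\leq v_n$. By Theorem \ref{thm:main}, it therefore suffices to find $c>0$ such that $v_n\leq 2w_n+e^{-c\sqrt n}$ for all large $n$. There are three cases.

\medskip\noindent
(i) $\E[X_n]>n$. For large $n$ this can happen only in the Poisson case, and then $v_n\leq q_n(1)=e^{-r_n\E[X_n]}\leq e^{-r_1n}$.

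\medskip\noindent
(ii) $r_n>e^{-1/\sqrt n}$. Then each of the first $\lfloor\sqrt n\rfloor$ factors of $v_n$ is at most $f_1(1-e^{-1})$, a constant less than $1$.

\medskip\noindent
(iii) Neither (i) nor (ii) holds. Then $1-q_n(k)\leq\E[X_n]\,r_n^k\leq ne^{-k/\sqrt n}$, so for large $n$
\[
\frac{w_n}{v_n}=\prod_{k>n}q_n(k)\geq1-\sum_{k>n}ne^{-k/\sqrt n}\geq1-n^{3/2}e^{-\sqrt n}\geq\frac12.\qedhere
\]
\end{proof}

\noindent\emph{Remark.} The proof of \eqref{eq:uv} does not use the extra assumption on the $X_j$. So every nonhomogeneous frog model on $\mathbb{Z}$ is transient if and only if $\sum_{n}\prod_{k=1}^nf_n(1-r_n^k)=\infty$.

\subsection{An explicit condition for the i.i.d.\ case}

From now on we write $p_j=\frac12+a_j$. The next result is \cite[Theorem 3.1]{R2} without the assumption that $1/a_j$ is concave.

\begin{theorem}
Suppose that the $X_j$ are i.i.d.\ with finite mean and generating function $f$. Let $d$ be the least integer with $\Prob(X_1=d)>0$, and let $\mathcal K=-\int_0^\infty\log f(1-e^{-x})\,dx$. Then the nonhomogeneous frog model is transient if and only if
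\[
\sum_{n=1}^\infty a_n^{-d/2}e^{-\mathcal K/(4a_n)}=\infty.
\]
\end{theorem}

\begin{proof}
We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$. Let $t_n=-\log r_n=\log\frac{1+2a_n}{1-2a_n}$. Since $0<a_n\leq a_1<\frac12$, we have $0\leq t_n-4a_n=O(a_n^3)$. Hence $t_n\asymp a_n$ and $\frac1{t_n}=\frac1{4a_n}+O(1)$. By Proposition \ref{prop:onesite}, it is enough to show that
\begin{equation}\label{eq:asymp}
\prod_{k=1}^\infty f(1-e^{-kt})\asymp t^{-d/2}e^{-\mathcal K/t}\qquad(0<t\leq t_1).
\end{equation}

Write $f(s)=s^dg(s)$, where $g$ is the generating function of $X_1-d$. Since $g(0)>0$ and $g'(1)<\infty$, the function $h(x)=-\log g(1-e^{-x})$ is nonnegative, nonincreasing, bounded and integrable on $[0,\infty)$. Its integral is $\mathcal K-d\pi^2/6$, because $-\int_0^\infty\log(1-e^{-x})\,dx=\pi^2/6$. By monotonicity, $\sum_{k\geq1}h(kt)$ differs from $t^{-1}\int_0^\infty h$ by at most $h(0)$. So
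\begin{equation}\label{eq:g}
\prod_{k=1}^\infty g(1-e^{-kt})\asymp e^{-(\mathcal K-d\pi^2/6)/t}.
\end{equation}
For the factor $s^d$ we use the transformation law of the Dedekind eta function \cite[Theorem 3.1]{A}. On the imaginary axis it states that, for all $t>0$,
\[
\prod_{k=1}^\infty(1-e^{-kt})=\sqrt{\frac{2\pi}{t}}\;e^{\frac{t}{24}-\frac{\pi^2}{6t}}\prod_{k=1}^\infty\big(1-e^{-4\pi^2k/t}\big).
\]
For $0<t\leq t_1$ the right side is $\asymp t^{-1/2}e^{-\pi^2/(6t)}$. Raising this to the power $d$ and multiplying by \eqref{eq:g} gives \eqref{eq:asymp}.
\end{proof}

\subsection{An explicit condition for the Poisson case}

The last result is \cite[Theorem 3.2]{R2} without the assumption that $1/a_j$ and $\lambda_j$ are concave.

\begin{theorem}
Suppose that $X_j$ is Poisson with mean $\lambda_j$, where $0<\lambda_1\leq\lambda_2\leq\cdots$. Then the nonhomogeneous frog model is transient if and only if
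\[
\sum_{n=1}^\infty e^{-\lambda_n\left(\frac1{4a_n}-\frac12\right)}=\infty.
\]
\end{theorem}

\begin{proof}
Here $q_n(k)=e^{-\lambda_nr_n^k}$, so $w_n=e^{-\lambda_nr_n/(1-r_n)}$. Since $\frac{r_n}{1-r_n}=\frac1{4a_n}-\frac12$, the claim follows from Proposition \ref{prop:onesite}.
\end{proof}

\end{document}
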